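# The minimax rate for the structural mean of warped point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panaretos and Zemel estimate the structural mean of $n$ randomly warped Poisson processes, each with $\tau$ expected points, at Wasserstein rate $n^{-1/2}+\tau^{-1/4}$. We determine the minimax rate for all $n$ and $\tau$. It is $n^{-1/2}+(\tau\log n)^{-1/4}$ for $\tau\ge\log n$, and $(\log\log n/\log n)^{1/2}$ for fixed $\tau$. If the structural quantile function is $s$-Hölder, $s\ge1$, the first rate becomes $n^{-1/2}+(\tau\log n)^{-s/2}$, however rough the warps are. One estimator, with no tuning parameter, attains all these rates. It satisfies the central limit theorem of Panaretos and Zemel when $\tau\gtrsim n/\log n$, in place of $\tau\gg n^2$. We also find the exact minimax constant over Sobolev-type classes.

## 1. Model and previous results

Let $\lambda$ be a diffuse probability measure with support $[0,1]$ and quantile function $Q$. Let $T$ be a random increasing homeomorphism of $[0,1]$ with $\mathbb ET(x)=x$. The warped measure $\Lambda=T_\#\lambda$ has quantile function $G=T\circ Q$, and $\mathbb EG=Q$. Thus the *structural mean* $\lambda$ is the Wasserstein barycentre of $\Lambda$.

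Conversely, every random increasing homeomorphism $G$ arises in this way, with $Q=\mathbb EG$ and $T=G\circ Q^{-1}$. We therefore identify the model with the set $\mathcal P$ of laws of such $G$.

We observe $n\ge2$ independent units. Unit $i$ consists of $N_i$ points drawn independently from an unobserved copy $\Lambda_i$ of $\Lambda$, with $N_i$ independent of $\Lambda_i$. We consider two designs:

- **(P)** $N_i\sim\mathrm{Poisson}(\tau)$, $\tau>0$. These are the warped Poisson processes of [1].
- **(F)** $N_i=\tau$, a positive integer, as in [2].

The loss $d$ is the 2-Wasserstein distance, which is the $L^2[0,1]$ distance between quantile functions. We write $\|\cdot\|$ for the $L^2[0,1]$ norm. For absolutely continuous $f$, put $J(f)=\int_0^1u(1-u)f'(u)^2du$, and put $J(f)=\infty$ otherwise. If $\lambda$ has a density bounded away from zero, then $Q$ is Lipschitz and $J(Q)<\infty$.

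**Results on the barycentre.** Panaretos and Zemel [1, Theorems 1–3] estimate each $\Lambda_i$ and take the barycentre of the estimates. In design (P), with sufficiently small bandwidths, they prove:

- consistency and the rate $O_{\mathbb P}(n^{-1/2}+\tau^{-1/4})$, if $\tau/\log n\to\infty$;
- a central limit theorem, if $\tau/n^2\to\infty$ and the density of $\lambda$ is bounded away from zero.

Bigot, Gouet, Klein and López [2] compute the risk of the empirical barycentre in design (F). Its root mean square is $O(n^{-1/2}+\tau^{-1/2})$ if $J(Q)<\infty$, and has exact order $n^{-1/2}+\tau^{-1}$ for uniform $\lambda$ and nondegenerate warps. They also give a minimax lower bound of order $n^{-1/2}$.

These are the best rates I know of, and I know of no minimax lower bound involving $\tau$. The preprint [3] treats sparse sampling through binomial mixtures. To my knowledge it concerns pointwise inference and gives no minimax rates, but I did not have access to its full text.

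**Results on binomial mixtures.** For estimating a binomial mixing law from $t$ trials per unit, Tian, Kong and Valiant [4] and Vinayak, Kong, Valiant and Kakade [5] found the $W_1$ rates $1/t$ and $(t\log n)^{-1/2}$ in their respective regimes. Lee and Kennedy [6] found pointwise minimax rates for a smooth mixing density, using a Legendre–Hahn series.

We use the same tools as these papers: moment matching and the spectrum of the Bernstein–Durrmeyer operator [7]. Their theorems do not give ours. The loss is different, our upper bounds must hold for arbitrary random measures, and our lower bounds must be realised by warps.

## 2. New results

Put $\phi(x)=x\log(1+x/\tau)$ and define
$$K=\max\{1,\phi^{-1}(\log n)\}\ \text{ in (P)},\qquad K=\max\{1,\min(\tau,\sqrt{\tau\log n})\}\ \text{ in (F)}.$$
In both designs, $K\asymp\sqrt{\tau\log n}$ for $\tau\ge\log n$. In design (P) with $\tau\le\log n$,
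$$K\asymp1+\frac{\log n}{\log(e\log n/\tau)}.$$

For $s\ge1$, let $\|\cdot\|_{C^s}$ be the usual Hölder norm, with $\lceil s\rceil-1$ derivatives, so that $s=1$ means Lipschitz. Define subsets of $\mathcal P$ by
$$\mathcal P_s(L)=\{\|Q-\mathrm{id}\|_{C^s}\le L\}\ \supset\ \mathcal P_s^\circ(L)=\{\|G-\mathrm{id}\|_{C^s}\le L\text{ a.s.}\}.$$
For $s=1/2$, let both symbols denote the **whole model** $\mathcal P$.

Section 3 constructs an estimator $\hat\lambda$ from the data alone. It does not use $s$, $L$ or $\tau$.

**Theorem 1 (minimax rate).** Let $s\in\{1/2\}\cup[1,\infty)$ and $L>0$. There are $c,C>0$, depending only on $s$ and $L$, such that in both designs, for all $n\ge2$ and all $\tau$,
$$c\,(n^{-1/2}+K^{-s})\le\inf_{\tilde\lambda}\sup_{\mathcal P_s^\circ(L)}\mathbb E\,d(\tilde\lambda,\lambda)\le\sup_{\mathcal P_s(L)}\big(\mathbb E\,d^2(\hat\lambda,\lambda)\big)^{1/2}\le C\,(n^{-1/2}+K^{-s}).$$
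The infimum is over all estimators. The upper bound with $s=1$ also holds on $\{J(Q)\le L\}$.

In particular, the rate $n^{-1/2}$ is attainable uniformly if and only if $\tau\gtrsim n^{1/s}/\log n$. Smoothness of the warps does not improve the rate once $Q$ is smooth.

**Corollary 2 (consistency).** Consider design (P) with $\tau=\tau_n$. An estimator whose risk tends to zero uniformly over $\mathcal P$ exists if and only if $\log(1+1/\tau_n)=o(\log n)$. Under this condition, $d(\hat\lambda,\lambda)\to0$ almost surely for every law in $\mathcal P$. This includes constant $\tau$.

**Theorem 3 (central limit theorem).** Fix a law in $\mathcal P$ and either design. Assume one of the following:

1. $\liminf\tau_n\log n/n^2>0$;
2. $J(Q)<\infty$ and $\liminf\tau_n\log n/n>0$;
3. $\|Q\|_{C^s}<\infty$ for some $s\ge1$, and $\tau_n\log n/n^{1/s}\to\infty$.

Let $\bar\lambda_n$ be the barycentre of the unobserved $\Lambda_1,\dots,\Lambda_n$. Then $\sqrt n\,d(\hat\lambda,\bar\lambda_n)\to0$ in probability. If $S_n$ is the optimal map from $\lambda$ to $\hat\lambda$, then
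$$\sqrt n(S_n-\mathrm{id})\Rightarrow Z\quad\text{in }L^2(\lambda),$$
where $Z$ is centred Gaussian with covariance $\operatorname{cov}(T(x),T(y))$. If $\lambda$ has a density bounded away from zero, the convergence also holds in $L^2[0,1]$.

For $Q\in C^\infty[0,1]$, any polynomial growth of $\tau_n$ therefore suffices.

**Theorem 4 (exact constant).** Let $s>2$ and $L>0$, and let $p_j$ be the orthonormal Legendre polynomials on $[0,1]$. Let $\mathcal E_s(L)\subset\mathcal P$ be defined by $\sum_{j\ge1}j^{2s}\langle Q-\mathrm{id},p_j\rangle^2\le L^2$. In design (P), suppose that $K\to\infty$, that $K^{2s}/n\to0$, and that $\tau/\log n$ tends to $0$ or to $\infty$. Then
$$\inf_{\tilde\lambda}\sup_{\mathcal E_s(L)}\mathbb E\,d(\tilde\lambda,\lambda)\sim LK_*^{-s},\qquad\text{where }\ \phi(K_*)=\log\frac{n}{(1+\tau)^{s-1/2}}.$$

This risk is asymptotic to $L(\log\log n/\log n)^s$ for fixed $\tau$, and to $L\{\tau\log(n\tau^{1/2-s})\}^{-s/2}$ when $\tau/\log n\to\infty$.

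Finally, the improvement in Theorem 1 requires a new kind of estimator.

**Proposition 5.** Let $\tau\ge1$. Suppose $\tilde\lambda$ is the barycentre of $n$ probability measures on $[0,1]$, the $i$th computed from unit $i$ alone, as in [1, 2]. Then $\sup_{\mathcal P}\mathbb E\,d(\tilde\lambda,\lambda)\ge\tau^{-1/4}/8$ for every $n$.

Our results concern the structural mean. We do not treat estimation of the individual warps, or the non-Poisson infinitely divisible processes allowed in [1, Theorem 1].

## 3. The estimator

Let $P_k$ be the projection onto $\operatorname{span}(p_0,\dots,p_{k-1})$, with $P_0=0$. Put $e_k(f)=\|f-P_kf\|$. Recall that $\|p_j\|_\infty=\sqrt{2j+1}$.

### 3.1 Order statistics

The $j$th of $m$ uniform order statistics has density
$$\beta_{m,j}(u)=m\binom{m-1}{j-1}u^{j-1}(1-u)^{m-j}.$$
Define $B_m:L^2[0,1]\to\mathbb R^m$ by $(B_mf)_j=\int f\beta_{m,j}$. Give $\mathbb R^m$ the inner product $\langle x,y\rangle_m=m^{-1}\sum_jx_jy_j$, with norm $|\cdot|_m$.

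**Lemma 6** (Derriennic [7]). We have $B_m^*B_mp_k=\gamma_{m,k}p_k$, where $\gamma_{m,k}=\prod_{l=1}^k\frac{m-l}{m+l}$.

*Proof.* We have $B_m^*B_mf(u)=\mathbb E(B_mf)_{Y+1}$ with $Y\sim\mathrm{Bin}(m-1,u)$. For $f(u)=u^k$,
$$(B_mf)_j=\frac{j(j+1)\cdots(j+k-1)}{(m+1)\cdots(m+k)}.$$
By the factorial moments of $Y$, the function $B_m^*B_mf$ equals $\gamma_{m,k}u^k$ plus terms of lower degree. A self-adjoint operator that is triangular in the orthonormal basis $(p_k)$ is diagonal. ∎

For $1\le k\le m$, put $a_{m,k}=1/\gamma_{m,k-1}\ge1$. It is nondecreasing in $k$ and nonincreasing in $m$. Comparing a sum with an integral gives
$$\log a_{m,k}=\sum_{l<k}2\operatorname{artanh}\frac lm\le m\sum_{j\ge1}\frac{(k/m)^{2j}}{j(2j-1)}\le\frac{k^2}m\Big(1+\frac{k^2}{2m^2}\Big)\le\frac{3k^2}{2m}.\tag{1}$$

Let $X_i\in\mathbb R^{N_i}$ be the ordered points of unit $i$. For $1\le k\le N_i$, define
$$\hat G_{i,k}=\sum_{j<k}\frac{\langle X_i,B_{N_i}p_j\rangle_{N_i}}{\gamma_{N_i,j}}\,p_j.$$
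Up to normalisation, the coefficients are the unbiased sample L-moments, and this is the classical Legendre expansion of a quantile function [8, 9].

For $1\le k\le m\le\max_iN_i$, put $r_m=\#\{i:N_i\ge m\}$ and
$$\tilde Q_{k,m}=\frac1{r_m}\sum_{i:N_i\ge m}\hat G_{i,k},\qquad w(k,m)=\frac1{r_m}\Big(1+\frac{a_{m,k}}{\sqrt m}\Big).$$
Write $\mathbb E_N$ for expectation given all the counts.

**Lemma 7.** If $N_i\ge m\ge k$, then $\mathbb E_N[\hat G_{i,k}\mid G_i]=P_kG_i$ and
$$\mathbb E_N\|\hat G_{i,k}-P_kG_i\|^4\le4a_{m,k}^2/m.\tag{2}$$
Moreover,
$$\mathbb E_N\|\tilde Q_{k,m}-P_kQ\|^4\le96\,w(k,m)^2.\tag{3}$$

*Proof.* Condition on $G_i=G$ and $N_i=N$. Then $\mathbb EX_i=B_NG$, so Lemma 6 gives unbiasedness. The vectors $B_Np_j/\sqrt{\gamma_{N,j}}$, $j<N$, are orthonormal. By Bessel's inequality,
$$\|\hat G_{i,k}-P_kG\|^2\le a_{m,k}|X_i-\mathbb EX_i|_N^2=a_{m,k}\|G^e-\mathbb EG^e\|^2,$$
where $G^e$ is the empirical quantile function of the unit.

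Let $F$ and $F^e$ be the distribution functions corresponding to $G$ and $G^e$. Since $|G^e-G|\le1$,
$$\|G^e-G\|^2\le\|G^e-G\|_1=\|F^e-F\|_1\le\|F^e-F\|.$$
Hence $\mathbb E\|G^e-G\|^4\le N^{-1}\int F(1-F)\le1/(4N)$. Centring multiplies a fourth moment by at most $16$, which proves (2).

Given the counts, the variables $Y_i=\hat G_{i,k}-P_kQ$ are independent and centred. They satisfy
$$\mathbb E_N\|Y_i\|^4\le8(1+4a_{m,k}^2/m)\le32(1+a_{m,k}/\sqrt m)^2.$$
Expanding the fourth power gives $\mathbb E_N\|\sum Y_i\|^4\le3r_m^2\max_i\mathbb E_N\|Y_i\|^4$, which proves (3). ∎

### 3.2 Definition of the estimator

Put
$$b_1=\frac1n\Big(1+\frac1{\log n}\Big),\qquad b_2=3n^{-3/4},\qquad\delta=n^{-1/4}.$$

1. For $t=1,2$, among the pairs with $w(k,m)\le b_t$, take the one with largest $k$ and then smallest $m$. Call it $(k_t,m_t)$ and set $\tilde Q_t=\tilde Q_{k_t,m_t}$. If there is no such pair, set $k_t=0$ and $\tilde Q_t=0$.
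2. Let $\check Q$ be the point of the ball $\{f:\|f-\tilde Q_2\|\le\delta\}$ nearest to $\tilde Q_1$. This step is in the spirit of Lepski's method.
3. Let $\hat Q$ be the $L^2$ projection of $\check Q$ onto the closed convex set of nondecreasing $[0,1]$-valued functions. Let $\hat\lambda$ have quantile function $\hat Q$.

The pairs $(k_t,m_t)$ depend only on the counts, and $k_1\le k_2$ because $b_1\le b_2$. Put $\xi_t=\|\tilde Q_t-P_{k_t}Q\|$. Then
$$\mathbb E\xi_t^4\le96b_t^2,\qquad\|\tilde Q_1-\tilde Q_2\|\le\xi_1+e_{k_1}(Q)+\xi_2.\tag{4}$$
Step 3 does not increase the distance to any quantile function on $[0,1]$. Also $\|\check Q-\tilde Q_1\|=(\|\tilde Q_1-\tilde Q_2\|-\delta)_+$. We obtain two bounds:
$$d(\hat\lambda,\lambda)\le\delta+\xi_2+e_{k_2}(Q),\tag{5}$$
$$d(\hat\lambda,\lambda)\le2\xi_1+2e_{k_1}(Q)+(\xi_2-\delta)_+.\tag{6}$$

## 4. Upper bounds

**Lemma 8 (bias).** Let $k\ge1$.

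(a) If $J(f)<\infty$, then $e_k(f)\le\sqrt{J(f)}/k$, and $e_k(f)=o(1/k)$.

(b) If $f:[0,1]\to[0,1]$ is continuous and nondecreasing, then $e_k(f)\le\sqrt{2/k}$, and $e_k(f)=o(k^{-1/2})$.

(c) For $s\ge1$, $e_k(f)\le C_s\|f\|_{C^s}k^{-s}$.

*Proof.* (a) Legendre's equation is $(u(1-u)p_j')'=-j(j+1)p_j$. Integration by parts and Bessel's inequality in $L^2(u(1-u)du)$ give $\sum_jj(j+1)\langle f,p_j\rangle^2\le J(f)$. Both claims follow.

(b) Extend $f$ by $f(1)$ to the right. Put $h=1/(2k)$, $f_h(u)=h^{-1}\int_u^{u+h}f$ and $\Delta=f(\cdot+h)-f$. Then $0\le f_h-f\le\Delta$, $f_h'=\Delta/h$ and $\int_0^1\Delta\le h$. By (a),
$$e_k(f)\le\|\Delta\|+\frac{\|f_h'\|}{2k}=2\|\Delta\|\le\sqrt{2\|\Delta\|_\infty/k}.$$
Here $\|\Delta\|_\infty\le1$, and $\|\Delta\|_\infty\to0$ as $k\to\infty$.

(c) This is Jackson's theorem on polynomial approximation. ∎

We will repeatedly use that $\phi(x)/x$ is increasing, and that
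$$\phi(x)\le\frac{x^2}\tau,\qquad\phi(x)\ge\frac{x^2}{2\tau}\ \ (x\le\tau),\qquad\phi(x)\ge x\log2\ \ (x\ge\tau).\tag{7}$$
We also use the Chernoff bound $\mathbb P(W<\mathbb EW/2)\le e^{-\mathbb EW/8}$ for binomial or Poisson $W$. Put $\rho_m=\mathbb P(N_1\ge m)$, so that $r_m\sim\mathrm{Bin}(n,\rho_m)$.

**Lemma 9 (selected degrees).** In both designs the following hold.

(a) For $n$ above an absolute constant, $\mathbb P(k_2<\lfloor K/50\rfloor)\le n^{-2}$.

(b) For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $n_\varepsilon$ such that $\mathbb P(k_1<c_\varepsilon K)\le n^{-2}$ whenever $n\ge n_\varepsilon$ and $K\ge n^\varepsilon$.

*Proof.* (a) We may assume $k=\lfloor K/50\rfloor\ge1$. We first find $m\ge k$ with $a_{m,k}/\rho_m\le5n^{1/5}$.

In design (F), take $m=\tau$ and use (1). In design (P), we have $\phi(k)\le(\log n)/50$, and there are two cases.

If $k\le\tau/2$, take $m=\lceil\tau/2\rceil$. Then $\rho_m\ge1-e^{-1/4}\ge1/5$ and $\log a_{m,k}\le3k^2/\tau\le6\phi(k)$.

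If $k>\tau/2$, take $m=k$. Then $\rho_k\ge e^{-\tau}\tau^k/k!\ge e^{-2k}(\tau/k)^k$, so
$$\log(a_{k,k}/\rho_k)\le\tfrac72k+\phi(k).\tag{8}$$
This is at most $10\phi(k)$, since $\phi(k)\ge k\log(3/2)$.

So the required $m$ exists, and $n\rho_m\ge n^{4/5}/5$. For large $n$, with probability at least $1-n^{-2}$ we have $r_m\ge n\rho_m/2$. On that event,
$$w(k,m)\le\frac{4a_{m,k}}{n\rho_m}\le20n^{-4/5}\le b_2.$$

(b) For large $n$, the definition of $K$ and (7) give $n^\varepsilon\le K\le\tau$ and $K^2\le2\tau\log n$. Take $m=\lceil\tau/2\rceil$ and $k=\lfloor cK\rfloor$, where $c=\min(1/2,\sqrt{\varepsilon/24})$. By (1), $a_{m,k}\le n^{\varepsilon/4}$. Hence, for large $n$,
$$a_{m,k}/\sqrt m\le\sqrt2\,n^{-\varepsilon/4}\le1/\log n.$$
Also $\mathbb P(r_m<n)\le ne^{-\tau/8}\le n^{-2}$. When $r_m=n$, we have $w(k,m)\le b_1$. ∎

### Proof of the upper bound in Theorem 1

On each class, Lemma 8 gives $e_k(Q)\le Ck^{-s}$. Since $d\le1$, we may assume that $n$ and $K$ exceed any constant depending on $s$ and $L$.

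If $K^{-s}\ge n^{-1/4}$, then (4), (5) and Lemma 9(a) give
$$\mathbb Ed^2(\hat\lambda,\lambda)\le C(n^{-1/2}+K^{-2s})\le2CK^{-2s}.$$

Otherwise $K>n^{1/(4s)}$, and Lemma 9(b) applies. By (4), $\mathbb E\xi_1^2\le C/n$ and
$$\mathbb E(\xi_2-\delta)_+^2\le\delta^{-2}\,\mathbb E\xi_2^4\le C/n.$$
Now (6) gives $\mathbb Ed^2(\hat\lambda,\lambda)\le C(n^{-1}+K^{-2s})$. ∎

### Proof of Theorem 3

In all three cases, eventually $K^2\ge\tau\log n$ and $K\ge n^\varepsilon$ for some $\varepsilon>0$. The event $\{k_1\ge c_\varepsilon K\}$ depends only on the counts, and its probability tends to one. On it, Lemma 8 gives $e_{k_1}(Q)\le e_{\lceil c_\varepsilon K\rceil}(Q)=o(n^{-1/2})$.

Work on this event. Write $k=k_1$, $m=m_1$, $I=\{i:N_i\ge m\}$, $r=|I|$ and $\bar G=n^{-1}\sum_iG_i$. Then
$$\tilde Q_1-\bar G=\frac1r\sum_{i\in I}(\hat G_{i,k}-P_kG_i)+P_k\Big(\frac1r\sum_{i\in I}G_i-\bar G\Big)+(P_k\bar G-\bar G).$$
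By Lemmas 7 and 8(b), the second moments of the three terms, given the counts, are at most
$$\frac{2a_{m,k}}{r\sqrt m},\qquad\frac1r-\frac1n,\qquad e_k(Q)^2+\frac2{nk}.$$
The third is $o(1/n)$. So are the first two, because $w(k,m)\le b_1$ says that
$$\frac{a_{m,k}}{r\sqrt m}+\Big(\frac1r-\frac1n\Big)\le\frac1{n\log n}.$$

By (4), $\|\tilde Q_1-\tilde Q_2\|=O_{\mathbb P}(n^{-3/8})$, so $\check Q=\tilde Q_1$ with probability tending to one. Since $\bar G$ is the quantile function of $\bar\lambda_n$, we obtain
$$d(\hat\lambda,\bar\lambda_n)\le\|\check Q-\bar G\|=o_{\mathbb P}(n^{-1/2}).$$

The map $f\mapsto f\circ Q^{-1}$ is an isometry from $L^2[0,1]$ to $L^2(\lambda)$. It sends $\hat Q$ to $S_n$ and $G_i$ to $T_i$. Hence
$$\sqrt n(S_n-\mathrm{id})=n^{-1/2}\sum_i(T_i-\mathrm{id})+o_{\mathbb P}(1),$$
and the central limit theorem in Hilbert space applies. If the density of $\lambda$ is bounded away from zero, then $L^2(\lambda)$ embeds continuously in $L^2[0,1]$. ∎

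## 5. Lower bounds

We use Le Cam's inequality in the following form. If two laws of the data are at total variation distance $\mathrm{TV}\le1/2$, then every estimator has risk at least $\|Q_+-Q_-\|/4$ under one of them, where $Q_\pm$ are the two structural quantile functions.

### 5.1 The term $n^{-1/2}$

Let $G(u)=u\pm cu(1-u)$, with $c$ small enough for membership in the class. Let the plus sign have probability $1/2$ under one hypothesis and $1/2+1/(4\sqrt n)$ under the other.

Even if the signs are observed, the Kullback–Leibler divergence is at most $1/4$. Pinsker's inequality gives $\mathrm{TV}\le1/2$. The two structural means are at distance of order $n^{-1/2}$.

This proves the lower bound in Theorem 1 when $K>n$. It remains to prove the bound $cK^{-s}$ when $K\le n$.

### 5.2 Reduction to binomial counts

Suppose that $\Lambda=V\nu_1+(1-V)\nu_0$, where $\nu_0,\nu_1$ are fixed probability measures and $V\in[0,1]$ has law $\mu$. Let $Y\mid N,V\sim\mathrm{Bin}(N,V)$. A unit can be simulated from $(N,Y)$ without knowing $\mu$: draw $Y$ points from $\nu_1$ and $N-Y$ from $\nu_0$. It therefore suffices to bound divergences between laws of $(N,Y)$.

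Extend $B_m$ to finite signed measures by $(B_m\mu)_j=\int\beta_{m,j}\,d\mu$. Then
$$\mathbb P(Y=j-1\mid N)=\frac{(B_{N+1}\mu)_j}{N+1}.$$
Each $\beta_{m,j}$ is a polynomial of degree $m-1$. So Lemma 6 gives, for every finite signed measure $\zeta$,
$$\mathbb E|B_{N+1}\zeta|_{N+1}^2=\sum_{k\ge0}\kappa_k\Big(\int p_k\,d\zeta\Big)^2,\qquad\kappa_k=\mathbb E\gamma_{N+1,k}.\tag{9}$$

**Lemma 10.** In design (P), $\kappa_k\le e^{-\phi(k)}$ for $k\ge1$. In both designs, $\kappa_k\le n^{-k/K}$ for $k>K$.

*Proof.* In design (P), use the identity $\mathbb E[N(N-1)\cdots(N-k+1)g(N)]=\tau^k\mathbb Eg(N+k)$, followed by the beta integral:
$$\kappa_k=\mathbb E\frac{\tau^k}{(N+k+2)\cdots(N+2k+1)}=\frac{\tau^k}{(k-1)!}\int_0^1e^{-\tau y}(1-y)^{k+1}y^{k-1}dy.$$
Since $(1-y)^{k+1}\le e^{-ky}$, this is at most $(\tau/(\tau+k))^k=e^{-\phi(k)}$. For $k>K$ we have $\phi(k)\ge(k/K)\phi(K)\ge(k/K)\log n$.

In design (F), $\kappa_k=0$ for $k>\tau$. If $K<k\le\tau$, then $K^2\ge\tau\log n$, and
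$$\kappa_k\le e^{-k(k+1)/(\tau+1)}\le e^{-k^2/\tau}\le n^{-k/K}.\qquad∎$$

**Lemma 11.** Let $K\le n$ and $D=\lceil24K\rceil$. Suppose two laws $\mu_\pm$ of $V$ have the same moments of every order less than $D$. Then the corresponding laws of the data satisfy $\mathrm{TV}\le1/2$.

*Proof.* For one unit, Cauchy–Schwarz, (9) and Lemma 10 give
$$\mathrm{TV}^2\le\sum_{k\ge D}(2k+1)n^{-k/K}\le n^{-12}\sum_{k\ge0}(2k+1)2^{-k/(2K)}\le32K^2n^{-12}.$$
For $n$ units, the distance is therefore at most $\sqrt{32}\,n^{-4}<1/2$. ∎

### 5.3 The whole model: $s=1/2$

For $0<\eta<1$, define the distribution functions
$$F_v^\eta(x)=\begin{cases}v(2x)^\eta,&x\le1/2,\\ 1-(1-v)(2-2x)^\eta,&x\ge1/2.\end{cases}\tag{10}$$
They are affine in $v\in[0,1]$, so Section 5.2 applies. For $0<v<1$, the inverse $G_v^\eta$ is an increasing homeomorphism.

Let $U$ be uniform and independent of $V$. Then $\mathbb EG_V^\eta$ is the distribution function of $F_V^\eta(U)$. The law of this variable is the equal mixture of the laws of
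$$VU^\eta\quad\text{and}\quad1-(1-V)U^\eta.\tag{11}$$
As $\eta\to0$, the function $\mathbb EG_V^\eta$ therefore converges in $L^2$ to the distribution function of $V$. It suffices to find laws $\mu_\pm$ on $(0,1)$ as in Lemma 11 whose distribution functions $H_\pm$ satisfy $\|H_+-H_-\|\ge cD^{-1/2}$.

Let $\Phi(t)=\sum_{|j|<D}(1-|j|/D)\cos jt\ge0$ be the Fejér kernel. Let $\mu_\pm$ be the law of $(1+\sin\Theta)/2$, where $\Theta$ has density
$$\frac1{2\pi}(1\pm\cos2Dt)\,\Phi(t),\qquad|t|\le\pi.$$
The function $\Phi(t)\cos2Dt$ contains only frequencies of modulus greater than $D$. Hence these are probability densities, and the moments of $\mu_\pm$ agree up to order $D$.

Put $h=\sin(\pi/(6D))\ge1/(3D)$ and $g(v)=(1-|2v-1|/h)_+$. Wherever $g((1+\sin t)/2)\ne0$, we have $\cos2Dt\ge1/2$. For $|t|\le h/2$, we also have $g((1+\sin t)/2)\ge1/2$ and $\Phi(t)\ge D/2$. Therefore
$$\int g\,d(\mu_+-\mu_-)\ge\frac{hD}{8\pi}\ge\frac1{24\pi}.$$
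Integration by parts bounds the left side by $\|g'\|\,\|H_+-H_-\|$, and $\|g'\|^2=4/h\le12D$. This gives the required separation. Taking $\eta$ small proves the lower bound $cK^{-1/2}$.

### 5.4 Smooth warps: $s\ge1$

Fix a smooth function $\chi$ with $\chi(0)=\chi(1)=0$ and $\chi=1$ on $[1/4,3/4]$. Choose an integer $M\ge4$, depending only on $s$ and $L$, so large that for every $v\in[0,1]$ the map $x\mapsto x+v\chi(x)/M$ is a diffeomorphism of $[0,1]$ whose inverse $\psi_v$ satisfies $\|\psi_v-\mathrm{id}\|_{C^s}\le L/2$.

For $0<c<1$, set
$$\omega=\pi MD,\qquad H(x)=x+c\,\omega^{-s}\sin\omega x,\qquad G_v=H\circ\psi_v.$$
Since $s\ge1$ and $MD$ is an integer, $H$ is an increasing diffeomorphism of $[0,1]$.

The $j$th derivative of $\sin(\omega\psi_v)$ is $O(\omega^j)$, uniformly in $v$. By interpolation, its $C^s$ norm is $O(\omega^s)$. For small $c=c(s,L)$, we therefore have $\|G_v-\mathrm{id}\|_{C^s}\le L$ for all $v$. The distribution function
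$$G_v^{-1}=H^{-1}+\frac vM\,\chi\circ H^{-1}$$
is affine in $v$, so Section 5.2 applies to $G=G_V$.

Let $\mu_+$ put mass $2^{1-D}\binom Dj$ at $j/D$ for even $j$, and let $\mu_-$ do the same for odd $j$. A $D$th finite difference annihilates polynomials of degree less than $D$, so Lemma 11 applies.

For $u\in[1/2,3/4]$ we have $\psi_v(u)=u-v/M$, and hence
$$G_{j/D}(u)=u-\frac j{MD}+(-1)^jc\,\omega^{-s}\sin\omega u.$$
The means of $\mu_\pm$ agree. Thus $Q_+(u)-Q_-(u)=2c\,\omega^{-s}\sin\omega u$ on this interval, and $\|Q_+-Q_-\|\ge c'K^{-s}$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

By Theorem 1, uniform consistency is possible if and only if $K\to\infty$. This holds if and only if, for every fixed $x\ge1$, eventually $x\log(1+x/\tau_n)<\log n$. That is equivalent to $\log(1+1/\tau_n)=o(\log n)$.

If $K\to\infty$, Lemma 9(a) and Borel–Cantelli give $k_2\to\infty$ almost surely. By (4), $\sum_n\mathbb E\xi_2^4<\infty$, so $\xi_2\to0$ almost surely. Now apply (5). ∎

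### Proof of Proposition 5

Put $h=1/(4\sqrt\tau)$. Take $G=G_v^\eta$ deterministic, with $v=1/2$ or $v=1/2+h$. For one unit, the Kullback–Leibler divergence is at most $4\tau h^2=1/4$, so $\mathrm{TV}\le1/2$.

The quantile function $\tilde Q$ of $\tilde\lambda$ is an average of $[0,1]$-valued functions of single units. Hence the two values of $\mathbb E\tilde Q(u)$ differ by at most $1/2$. As $\eta\to0$, the difference between the two targets tends to $1$ on $(1/2,1/2+h)$. Under one of the hypotheses, therefore,
$$\mathbb E\|\tilde Q-Q\|\ge\|\mathbb E\tilde Q-Q\|\ge\sqrt h/4-o(1).$$
Let $\eta\to0$. ∎

## 6. Proof of Theorem 4

Write $\ell=\log(n(1+\tau)^{1/2-s})$. All statements below are for large $n$. By (7),
$$(1+\tau)/2\le K^2\le C(1+\tau)\log^2n.\tag{12}$$
Since $K^{2s}=o(n)$, we get $(1+\tau)^s\le n$. Hence
$$\frac{\log n}{2s}\le\ell\le\log n,\qquad\frac K{2s}\le K_*\le K.\tag{13}$$
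Fix $\varepsilon\in(0,1/2)$.

### Upper bound

Take $k=\lfloor(1-\varepsilon)K_*\rfloor$. Then $\phi(k)\le(1-\varepsilon)\ell$, and $e_k(Q)\le Lk^{-s}$ on $\mathcal E_s(L)$. We choose $m$ as follows.

- If $\tau/\log n\to\infty$, then $k/\tau\to0$. Take $m=\lceil\tau-\tau^{2/3}\rceil$. Then $\rho_m\to1$, and (1) gives $\log a_{m,k}\le(1+o(1))\phi(k)$.
- If $\tau/\log n\to0$, then $k/\tau\to\infty$. Take $m=k$. Then (8) gives $\log(a_{m,k}/\rho_m)\le(1+o(1))\phi(k)$.

In both cases $m\ge(1+\tau)/2$ and $a_{m,k}/\rho_m\le e^{(1-\varepsilon/2)\ell}$. By (12) and (13),
$$\frac{a_{m,k}}{n\rho_m\sqrt m}\le2e^{-\varepsilon\ell/2}(1+\tau)^{-s}=o(K^{-2s}).$$
Also $1/(n\rho_m)=o(K^{-2s})$. In the first case this holds because $\rho_m\to1$. In the second it holds because $1/(n\rho_m)\le n^{-\varepsilon/2}$ and $K=O(\log n)$.

Thus $w(k,m)=o(K^{-2s})$ uniformly on $\{r_m\ge n\rho_m/2\}$. The complementary event has probability at most $8/(n\rho_m)$.

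Estimate $Q$ by projecting $\tilde Q_{k,m}$ onto the quantile functions on $[0,1]$, and by $\mathrm{id}$ if $r_m=0$. By (3), the risk is at most $Lk^{-s}+o(K^{-s})$, uniformly over the class. Letting $\varepsilon\to0$ gives the upper bound.

### Lower bound

**Step 1: a hypercube of targets.** For $k\ge1$, let $f_k(u)=c_k\int_0^up_k$, with $c_k>0$ chosen so that $\|f_k\|=1$. The classical identity
$$\int_0^up_k=\frac1{2\sqrt{2k+1}}\Big(\frac{p_{k+1}(u)}{\sqrt{2k+3}}-\frac{p_{k-1}(u)}{\sqrt{2k-1}}\Big)$$
shows that $c_k\asymp k$, and that the $f_k$ with $k$ divisible by $3$ are orthonormal. Each $f_k$ vanishes at $0$ and $1$.

Put
$$\mathcal J=3\mathbb Z\cap[(1+\varepsilon)K_*,\,(1+2\varepsilon)K_*-1],\qquad\alpha=\frac{L\,((1+2\varepsilon)K_*)^{-s}}{\sqrt{|\mathcal J|}}.$$
Then $|\mathcal J|\asymp K$ and $\alpha\asymp K^{-s-1/2}$, with constants depending on $\varepsilon$. For $\sigma\in\{\pm1\}^{\mathcal J}$, define
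$$Q_\sigma=\mathrm{id}+\alpha\sum_{k\in\mathcal J}\sigma_kf_k,\qquad q_\sigma=2Q_\sigma'-1.$$
Each $Q_\sigma$ satisfies the constraint defining $\mathcal E_s(L)$. Moreover $\int q_\sigma=1$ and $\|q_\sigma-1\|_\infty=O(K^{2-s})\to0$. So $q_\sigma$ is a probability density with values in $[0.9,1.1]$.

**Step 2: realising the targets by warps.** Let $V$ have density $q_\sigma$, and put $R=\mathbb EG_V^\eta$ with $\eta\le0.1$ in (10). Conditioning on $U$ in (11) shows that $R$ is absolutely continuous, with
$$0\le R'\le\|q_\sigma\|_\infty\,\mathbb EU^{-\eta}\le1.1/0.9.$$
It also shows that $R'\to q_\sigma$ in $L^1$ as $\eta\to0$, because affine changes of variable act continuously on $L^1$.

The function $G_*=2Q_\sigma-R$ fixes $0$ and $1$, and $G_*'=1+q_\sigma-R'\ge1/2$. It is therefore an increasing homeomorphism. Let $G$ equal $G_V^\eta$ or $G_*$ according to an independent fair coin. Then $\mathbb EG=Q_\sigma$ exactly, so this law belongs to $\mathcal E_s(L)$.

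The measure with quantile function $G_*$ is at total variation distance $\frac12\|G_*'-1\|_1$ from Lebesgue measure, and this tends to zero with $\eta$. For each $n$, choose $\eta$ so small that replacing $G_*$ by $\mathrm{id}$ changes the law of the data by at most $1/n$ in total variation, for every $\sigma$. After this replacement, the data can be simulated, without knowing $\sigma$, from $n$ copies of the pair $(N,Y)$ of Section 5.2.

**Step 3: neighbouring vertices are indistinguishable.** Suppose that $\sigma$ and $\sigma'$ differ only at $k$. Then $q_\sigma-q_{\sigma'}=\pm4\alpha c_kp_k$. Since $q_{\sigma'}\ge1/2$, formula (9) and Lemma 10 bound the $\chi^2$ divergence between the two laws of $(N,Y)$ by
$$\chi^2\le2(4\alpha c_k)^2\kappa_k\le CK^{1-2s}e^{-(1+\varepsilon)\ell}.$$
By (12) and (13),
$$n\chi^2\le Ce^{-\varepsilon\ell}\Big(\frac{1+\tau}{K^2}\Big)^{s-1/2}\to0.$$
So the largest total variation distance $t_n$ between data laws at neighbouring vertices tends to zero.

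**Step 4: Assouad's argument.** Given any estimator $\tilde Q$, let $\theta_k$ be $\langle\tilde Q-\mathrm{id},f_k\rangle$ truncated to $[-\alpha,\alpha]$. Bessel's inequality and Cauchy–Schwarz give
$$\|\tilde Q-Q_\sigma\|\ge|\mathcal J|^{-1/2}\sum_{k\in\mathcal J}(\alpha-\sigma_k\theta_k).$$
Pairing vertices that differ at $k$ shows that the average over $\sigma$ of $\mathbb E_\sigma[\sigma_k\theta_k]$ is at most $\alpha t_n$. The maximal risk is therefore at least
$$(1-t_n)\,\alpha\sqrt{|\mathcal J|}=(1-o(1))\,L\,((1+2\varepsilon)K_*)^{-s}.$$
Letting $\varepsilon\to0$ completes the proof. ∎
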